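\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\omega}
\newcommand{\ho}{\hat\omega}
\newcommand{\vp}{\varphi}
\newcommand{\dl}{\delta}
\newcommand{\ls}{\lesssim}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\allowdisplaybreaks

\title[Global smooth solutions]{A necessary and sufficient condition for global small solutions of general 2-D quasilinear wave equations}
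\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which 2-D quasilinear wave equations $\sum_{i,j=0}^2g_{ij}(u,\na u)\p_{ij}u=0$ have global solutions with slowly growing energies for all small compactly supported data. The quadratic terms, and the cubic terms whose coefficients involve $\na u$, must satisfy the null condition, while the term $u^2\na^2u$ need only satisfy a one-sided inequality. Global existence was known for coefficients depending on $\na u$ alone (Alinhac) and for leading nonlinearities of the form $u^2\na^2u$ (Yu). When both kinds of terms are present, the ghost weight estimate does not control the quadratic null forms, because $\na^2u$ need not decay at the free rate. We replace it by an energy estimate that loses $t^{1/2}$ per vector field, and recover the loss from a factorization of the linearized equation near the light cone.
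\end{abstract}

\maketitle

\section{Introduction and main results}

We consider the Cauchy problem
\begin{equation}\label{1-1}
\left\{\enspace
\begin{aligned}
&\sum_{i,j=0}^2g_{ij}(u,\na u)\p_{ij}u=0,\\
&(u,\p_tu)(0,x)=\ve(\vp_0(x),\vp_1(x))
\end{aligned}\right.
\end{equation}
in two space dimensions, and ask for which coefficients its small solutions are global. Here $x_0=t$, $\na=(\p_0,\p_1,\p_2)$, the functions $g_{ij}=g_{ji}$ are smooth near the origin, and $\vp_0,\vp_1\in C_0^\infty(\mathbb R^2)$ are supported in $\{|x|\le M\}$. With summation over repeated indices, the coefficients have an expansion
\begin{multline*}
g_{ij}(u,\na u)=c_{ij}+d_{ij}u+e_{ij}^k\p_ku\\
+a_{ij}u^2+b_{ij}^ku\p_ku+f_{ij}^{kl}\p_ku\p_lu+O(|u|^3+|\na u|^3),
\end{multline*}
where we assume that $c_{ij}\p_{ij}=\square=\p_t^2-\Delta$.

Write $x=r\om$ with $\om=(\cos\theta,\sin\theta)$, put $\ho=(-1,\om)$, and define
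\[
\Gamma(\om;U,W)=g_{ij}(U,W\ho)\,\ho_i\ho_j .
\]
The condition which decides the question is
\begin{equation}\tag{W}
\Gamma(\om;U,W)=-a(\om)U^2+O(|U|^3+|W|^3)\quad\text{with $a(\om)\ge0$, for all $\om\in\mathbb S^1$}.
\end{equation}
In other words, $d_{ij}$, $e_{ij}^k$, $b_{ij}^k$ and $f_{ij}^{kl}$ satisfy the null condition, and $a_{ij}\ho_i\ho_j\le0$. Below, $Z$ denotes the Klainerman vector fields.

\begin{theorem}[Main Theorem]\label{thm1}
The following statements are equivalent.

\textup{(i)} Condition \textup{(W)} holds.

\textup{(ii)} For all $\vp_0,\vp_1\in C_0^\infty(\mathbb R^2)$ there are $A,\ve_0>0$ such that, for $0<\ve\le\ve_0$, problem \eqref{1-1} has a global $C^\infty$ solution with
\begin{equation}\label{1-2}
\sum_{|\be|\le4}\|\na Z^\be u(t,\cdot)\|_{L^2}\le A\ve(1+t)^{1/100},\qquad t\ge0 .
\end{equation}
\end{theorem}

The substance of the theorem is that (i) implies (ii). We prove this in a more precise form.

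\begin{theorem}[Global Existence Theorem]\label{thm2}
Assume \textup{(W)}. Given $\vp_0,\vp_1\in C_0^\infty(\mathbb R^2)$ and $K\in\mathbb N$, there are $C,\ve_0>0$ such that, for $0<\ve\le\ve_0$, problem \eqref{1-1} has a global $C^\infty$ solution, and
\begin{align*}
|\na u|&\le C\ve(1+t)^{-1/2}(1+|t-r|)^{-7/8},\\
|Z^\be u|&\le C\ve(1+t)^{-1/2+C\ve^2}(1+|t-r|)^{1/8},\qquad|\be|\le K.
\end{align*}
Moreover, $\|\na Z^\be u(t,\cdot)\|_{L^2}\le C\ve(1+t)^{C\ve^2}$ for $|\be|<K$.
\end{theorem}

\begin{remark}
Two cases of Theorem~\ref{thm2} were known. If $g_{ij}$ depends only on $\na u$, then (W) reduces to the two null conditions under which Alinhac \cite{A3} proved global existence. The sign condition $a\ge0$ was found recently by Yu \cite{Y}, who proved global existence under it for equations whose leading nonlinearity is cubic, of the form $u^2\na^2u$. A simple equation that satisfies (W) and belongs to neither class is
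\begin{equation}\label{1-3}
\p_t^2u-(1+u^2)\Delta u+\p_1u\,\p_{02}u-\p_2u\,\p_{01}u=0 .
\end{equation}
\end{remark}

\begin{remark}\label{rem-blow}
When $e_{ij}^k$ violates the null condition, finite time blowup for data satisfying a nondegeneracy condition is due to Alinhac \cite{A1,A2} for $g_{ij}(\na u)$ and to Ding, Witt and Yin \cite{DWY} for $g_{ij}(u,\na u)$. For $g_{ij}(\na u)$ violating only the second null condition, see \cite{A4}. Our proof that (ii) implies (i) is elementary and covers every way in which (W) can fail, but its conclusion is weaker: for suitable data, the solution either breaks down or violates \eqref{1-2}. We do not claim finite time blowup in all of these cases.
\end{remark}

\begin{remark}
In three space dimensions, the equations $g_{ij}(u)\p_{ij}u=0$ have global small solutions by the work of Alinhac \cite{A5} and Lindblad \cite{L}. The general 3-D equation \eqref{1-1} is treated in \cite{DWY3} (blowup) and \cite{DLY} (global existence), and the outcome depends only on $e_{ij}^k$. There, the null forms have a power of $t$ to spare in the energy estimate. In two dimensions they have none.
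\end{remark}

We describe the difficulty and the proof. Let $q=r-t$, $U=r^{1/2}u$ and $W=\p_qU$. With $X=t(\p_t+\p_r)$ and $Y=t^{-1/2}\p_\theta$, the equation near the light cone is, up to smaller terms,
\begin{equation}\label{1-4}
XW+\tfrac12aU^2W_q-\kappa\,(WYW-W_qYU)+\tfrac12Y^2U=0 .
\end{equation}
The function $\kappa(\theta)$ comes from the quadratic null form, and $\kappa=-\frac12$ for \eqref{1-3}. The first two terms transport $W$ along curves which, by (W), move outwards. This keeps $W$ bounded, but not $W_q$; indeed, Yu \cite{Y} shows for his equations that $t^{1/2}\p_r^2u$ is unbounded when $a\not\equiv0$ and $u\not\equiv0$. One only expects $W_q=O(\ve t^{C\ve^2})$. The terms containing $Y$ are negligible for $U$ itself, but the equation for a derivative $V$ of top order contains $\kappa W_qYV$. Alinhac's ghost weight method then gives $E'\ls t^{-1}\|W_q\|_\infty^2E$ for the energy, which does not even yield polynomial growth.

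We proceed in two steps. First, the offending term cancels when the linearized equation is differentiated exactly once. This leads to an energy estimate in which each additional translation costs an arbitrarily small power of $t$, and each additional vector field costs about $t^{1/2}$. Second, that estimate allows us to replace the linearized equation near the cone by the linearization of \eqref{1-4}. An auxiliary unknown, which plays the role of the variation of the eikonal function, turns the latter into a system whose coefficients do not contain $W_q$. The estimate for this system removes the loss $t^{1/2}$ for one vector field, and we iterate. The auxiliary system is inspired by Alinhac's treatment of the linearized blowup system \cite{A1,A2} (see also \cite{DWY}) and by the use of Raychaudhuri's equation in \cite{C}. Sharp decay is finally recovered by integrating along approximate characteristics, an idea taken from \cite{L}.

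Section~2 contains the induction hypothesis and the form of the equation near the cone. The two steps above are carried out in Sections~3 and~4. Theorem~\ref{thm2} is proved in Section~5 and Theorem~\ref{thm1} in Section~6.

\smallskip
\textit{Notation}\/: The fields $Z$ are $\p_0,\p_1,\p_2$, $S=t\p_t+r\p_r$, $H_i=x_i\p_t+t\p_i$ $(i=1,2)$ and $\p_\theta$. We write $\p$ for any $\p_i$, and $T$ for any of the fields $T_i=\p_i+\ho_i\p_t$, which are tangent to the cones $q=\text{const}$. Note that $T_0=0$. For a matrix $h$ we write $h(\xi,\xi)=h_{ij}\xi_i\xi_j$, and we put $e(\xi,\xi',\xi'')=e_{ij}^k\xi_i\xi_j'\xi_k''$.

\section{The induction hypothesis and the equation near the cone}

In Sections 2--5 we assume (W). Division by $g_{00}$ preserves (W), so we may assume that $g_{00}=1$. The form $d_{ij}$ then vanishes on the light cone and has $d_{00}=0$, so $d_{ij}=0$. We write
\[
g=c+h,\qquad h=h^{(1)}+h^{(2)},\qquad h^{(1)}_{ij}=e_{ij}^k\p_ku,\qquad h^{(2)}=O(|u|^2+|\p u|^2).
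\]
We also translate time so that the data are given at $t_0=M+2$. This changes the $Z$ only by constant multiples of $\p$. The solution is then supported in $r\le t-2$, where $2\le|q|\le t$. In this region
\begin{equation}\label{2-1}
\begin{gathered}
|\p^kf|\ls|q|^{-k}\sum_{|\be|\le k}|Z^\be f|,\qquad|Tf|\ls t^{-1}|Zf|,\\
|Zf|\ls t|Tf|+|q||\p f|.
\end{gathered}
\end{equation}
If $f$ vanishes for $r>t-2$, integration of $\p_r(rf^2/|q|)$ gives Hardy's inequality
\begin{equation}\label{2-2}
\||q|^{-1}f\|_{L^2(|q|\le\rho)}\le2\|\p_rf\|_{L^2(|q|\le\rho)},\qquad2\le\rho\le t .
\end{equation}

We may assume $K\ge10^6$. Set $N=2K-10$, let $\eta>0$ be small depending on $K$, and put $\dl=\eta/10$ and $\ve_1=\ve^{3/4}$. The parameter $\ve$ is chosen last. We make the induction hypothesis that, on an interval $t_0\le t\le t^*$, the solution is smooth and
\begin{equation}\label{2-3}
|\p u|\le\ve_1t^{-1/2}|q|^{-7/8},\qquad|Z^\be u|\le\ve_1t^{-1/2+\dl}|q|^{1/8}\quad(|\be|\le K).
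\end{equation}
Implicit constants may depend on the equation, the data, $K$ and $\eta$, but not on $\ve$ or $t^*$. A constant $C$ in an exponent $C\eta$ depends only on $K$. By \eqref{2-3} and \eqref{2-1}, we have $|u|\ls\ve_1t^{-1/2}|q|^{1/8}$ and
\begin{equation}\label{2-4}
|\p^kZ^\be u|+t|T\p^kZ^\be u|\ls\ve_1t^{-1/2+\dl}|q|^{1/8-k},\qquad k+|\be|<K .
\end{equation}

Let $h^u$ and $h^k$ be the derivatives of $h$ with respect to its arguments $u$ and $\p_ku$.

\begin{lemma}\label{lem2-1}
The following estimates hold for $h$, and also for $h^{(2)}$:
\begin{gather*}
|h|\ls\ve_1t^{-1/2},\qquad|Th|\ls\ve_1t^{-1},\qquad|\p h|\ls|\p^2u|+\ve_1t^{-1},\\
|h(\ho,\ho)|+|\ho_kh^k(\ho,\ho)|\ls\ve_1t^{-1}|q|^{1/4},\qquad|(\p h)(\ho,\ho)|\ls\ve_1t^{-1}.
\end{gather*}
\end{lemma}

\begin{proof}
Since $h^u=O(|u|+|\p u|)$, we have $|h^u\p u|\ls\ve_1t^{-1}$, and the first line follows. As $\p_ku=-\ho_k\p_tu+T_ku$, the quantities $h(\ho,\ho)$ and $\ho_kh^k(\ho,\ho)$ differ by $O(|Tu|)$ from $\Gamma$ and $\p_W\Gamma$, evaluated at $(u,-\p_tu)$. By (W), both of the latter are $O(|u|^2+|\p u|^2)$. Finally,
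\[
(\p h)(\ho,\ho)=h^u(\ho,\ho)\p u-\ho_kh^k(\ho,\ho)\,\p_t\p u+O(|T\p u|),
\]
which is $O(\ve_1t^{-1})$ by \eqref{2-4}. The same argument applies to $h^{(2)}$, because $e(\ho,\ho,\ho)=0$.
\end{proof}

In the region $|q|\le t/2$ we use the coordinates $(t,q,\theta)$. In them $\p_q=\p_r$, and $X=t(\p_t+\p_r)$ becomes differentiation with respect to $\ln t$. The fields $X$, $\p_\theta$ and $q\p_q$ are combinations of the $Z$ with coefficients smooth in $(\theta,q/t)$. Conversely, each $Z$ is a combination of $X$, $\p_\theta$, $q\p_q$ and $\p_q$ with coefficients smooth in $(\theta,q/t,1/t)$. Recall that $U=r^{1/2}u$, $W=\p_qU$ and $Y=t^{-1/2}\p_\theta$.

\begin{lemma}\label{lem2-2}
Let $\tilde\om=\p_\theta\ho$ and $\kappa=e(\ho,\tilde\om,\ho)$. For $|q|\le t/2$,
\begin{equation}\label{2-5}
XW+\tfrac12aU^2W_q-\kappa\,(WYW-W_qYU)+\tfrac12Y^2U=\cR .
\end{equation}
Here $\cR$ is a finite sum of terms $t^{-s/2}\,c\prod\p_q^iX^k\p_\theta^jU$ with $s\ge1$ and between one and four factors. Each factor satisfies
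\begin{equation}\label{2-6}
i+j+k\le2,\qquad j+\max(k,1)\le s .
\end{equation}
The coefficient $c$ is a smooth function of $(\theta,q/t,u,\p u)$, possibly multiplied by $q$ if $s\ge2$.
\end{lemma}

\begin{proof}
Multiply the equation by $-\frac12tr^{1/2}$. The linear part satisfies
\[
tr^{1/2}\square u=-2XW-tr^{-2}(\p_\theta^2+\tfrac14)U+t^{-1}(X^2-X)U .
\]
In the nonlinear part we use, with $\bar\om=(0,\om)$,
\begin{equation}\label{2-7}
\p_i(r^{-1/2}f)=r^{-1/2}\Bigl(\ho_i\p_q+\frac{\dl_{i0}}tX+\frac{\tilde\om_i}r\p_\theta-\frac{\bar\om_i}{2r}\Bigr)f .
\end{equation}
Consider a term of degree $\nu\ge2$ in which the last three summands of \eqref{2-7} are used $J$ times. It has $s=2J+\nu-3$, and $j+k\le\min(J,2)$ in each factor. Thus \eqref{2-6} holds except in the following cases.

If $\nu=2$ and $J=0$, the term vanishes, since $e(\ho,\ho,\ho)=0$. If $\nu=3$ and $J=0$, the terms add up to $\frac12(t/r)aU^2W_q$ by (W). If $\nu=2$, $J=1$, and $\p_\theta$ falls on $U$, they add up to
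\[
-\tfrac12tr^{-3/2}\bigl(2e(\ho,\tilde\om,\ho)WW_\theta+e(\ho,\ho,\tilde\om)U_\theta W_q\bigr).
\]
Differentiating $e(\ho,\ho,\ho)=0$ in $\theta$ gives $e(\ho,\ho,\tilde\om)=-2\kappa$. Finally, replacing $r$ by $t$ in the main terms produces terms with a factor $q$ and with $s$ increased by $2$.
\end{proof}

By \eqref{2-7}, a derivative that falls on the arguments $u$, $\p u$ of $c$ produces a further factor of the same kind, with enough powers of $t^{-1/2}$ for \eqref{2-6} to persist. We use this below without comment.

\section{An energy estimate with a loss}

In this section $\|\cdot\|$ is the norm of $L^2(\mathbb R^2)$, and $P=g_{ij}(u,\p u)\p_{ij}$. Following \cite{A3}, we use the weight $w=\exp(|q|^{-1/8})$. For smooth $p$ vanishing for $r>t-2$, set
\[
E[p]=\frac12\int w\Bigl(p_t^2-\sum_{i,j=1}^2g_{ij}\p_ip\,\p_jp\Bigr)dx,\qquad G[p]=\||q|^{-9/16}Tp\|^2 .
\]
Then $E[p]$ is comparable to $\|\p p\|^2$.

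\begin{lemma}\label{lem3-1}
One has $\dfrac d{dt}E[p]+\dfrac1{32}G[p]\le C\ve_1t^{-1}E[p]+C\displaystyle\int|Pp|\,|p_t|\,dx$.
\end{lemma}

\begin{proof}
Let $\tilde g=wg$. Integrate $wp_tPp$ by parts and substitute $\p_i=T_i-\ho_i\p_t$. The terms that are linear in $Tp$ and contain $\p_t\tilde g$ cancel, and we obtain
\[
\frac d{dt}E[p]=\int\Bigl(wp_tPp+(T_i\tilde g_{ij})\p_jp\,p_t-\tfrac12(\p_t\tilde g)(Tp,Tp)+\tfrac12(\p_t\tilde g)(\ho,\ho)p_t^2\Bigr)dx .
\]
Here $Tw=0$, $\p_tw=-\frac18|q|^{-9/8}w$, $c(Tp,Tp)=-|Tp|^2$ and $c(\ho,\ho)=0$. The claim follows from Lemma~\ref{lem2-1} and \eqref{2-4}.
\end{proof}

For $n\in\mathbb N$ and $\mu\ge1$, consider the following bound near the cone:
\begin{equation}\tag{H$_{n,\mu}$}
\|\p Z^\be u(t)\|_{L^2(|q|\le t^\eta)}\ls\ve_1t^\mu,\qquad|\be|\le n,\quad t_0\le t\le t^* .
\end{equation}

\begin{proposition}\label{prop3}
If \textup{(H$_{n,\mu}$)} holds, then for $|\al|+|\be|\le N$
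\[
\|\p\,\p^\al Z^\be u(t)\|\ls\ve_1t^{\mu+\frac12(|\be|-n)_++10N\eta}.
\]
\end{proposition}

\begin{proof}
We say that $p=\p^\al Z^\be u$ has level $(l,m)=(|\al|,|\be|)$. A level $(l',m')\ne(l,m)$ is \emph{lower} than $(l,m)$ if either $l'\le l$ and $m'\le m$, or $l'=l+1$ and $m'<m$. Define $\la_{l,m}=t^{\mu+\eta+\pi_l+\sigma_m}$, where
\[
\pi_0=0,\quad\pi_l=(6l-4)\eta\ \ (l\ge1),\quad\sigma_m=8\eta\min(m,n)+(\tfrac12+4\eta)(m-n)_+ .
\]
These weights are chosen so that
\begin{align}
\la_{l',m'}&\le t^{-2\eta}\la_{l,m}&&\text{if $(l',m')$ is lower than $(l,m)$},\label{3-1}\\
\la_{l-1,m+1}&\le t^{1/2-2\eta}\la_{l,m}&&\text{if $l\ge2$},\label{3-2}\\
\la_{0,m+1}&\le t^{1/2+2\eta}\la_{1,m},&&\text{with equality if $m\ge n$}.\label{3-3}
\end{align}
Summing over all $p$ with $l+m\le N$, set
\[
\cE=\ve_1^2+\sum\la_{l,m}^{-2}E[p],\qquad\cG=\sum\la_{l,m}^{-2}G[p].
\]
Fix $p$ and write $\la=\la_{l,m}$. Call a function $f$ \emph{acceptable} if
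\[
\la^{-2}\int|f|\,|p_t|\,dx\ls\ve_1(t^{-1}\cE+\cG).
\]
This holds, in particular, if $\|f\|\ls\ve_1\la(t^{-1}\cE^{1/2}+t^{-1/2}\cG^{1/2})$. We shall show that $Pp$ is acceptable. Since the weights increase with $t$, Lemma~\ref{lem3-1} then gives $\cE'\le C\ve_1t^{-1}\cE$. Hence $\cE\ls\ve_1^2t^{C\ve_1}$, which proves the proposition.

\smallskip
\textit{Step 1\/}: The equation for $p$.

Let $\cN(f,f')=e_{ij}^k\p_kf\,\p_{ij}f'$. Any form of this type that satisfies the null condition obeys
\[
|\cN(f,f')|\ls|Tf||\p^2f'|+|\p f||T\p f'| .
\]
Moreover, $Z\cN(f,f')-\cN(Zf,f')-\cN(f,Zf')$ is again such a form, because the linear part of $Z$ preserves the light cone. Also, $[\square,Z]$ is a constant multiple of $\square$. If $l+m\le3$, then \eqref{2-4} gives $\|Pp\|\ls\ve_1^2t^{-1+3\dl}$, which is acceptable. Otherwise, with $v=Z^\be u$ and with $\al-1_k$ denoting $\al$ lowered by one in the $k$-th place,
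\begin{equation}\label{3-4}
\begin{gathered}
Pp=-\cT-h^u_{ij}\,p\,\p_{ij}u+\mathcal L,\\
\cT=h^k_{ij}\,\p_kp\,\p_{ij}u+\sum_k\al_k(\p_kh_{ij})\,\p_{ij}\p^{\al-1_k}v .
\end{gathered}
\end{equation}
Here $\mathcal L$ is a sum of null forms and of terms that are at least cubic. In each term of $\mathcal L$ we single out a factor on which most of the $l+m$ derivatives fall. It has the form $\p p'$, or $p'=Z^{\be'}u$, with $p'$ of lower level. The other factors are estimated by \eqref{2-4}, since $N/2+3<K$.

\smallskip
\textit{Step 2\/}: $\mathcal L$ is acceptable.

The null forms are bounded by
\[
\ve_1\bigl(t^{-1/2+\dl}|q|^{-7/8}|Tp'|+t^{-1}|\p p'|\bigr),
\]
and are acceptable by \eqref{3-1}. Consider the other terms, and suppose first that $l'\le l$. Then one of the small factors carries a translation, and the term is bounded by
\[
\ve_1t^{-1+2\dl}\bigl(|\p p'|+|q|^{-1}|p'|\bigr).
\]
It is acceptable by \eqref{2-2} and \eqref{3-1}. If $l'=l+1$, the bound is $\ve_1t^{-1+2\dl}|q|^{1/4}|\p p'|$. For $|q|\le t^\eta$ we use \eqref{3-1}. For $|q|\ge t^\eta$ we use \eqref{2-1} to bound $|\p p'|$ by $|q|^{-1}$ times first derivatives of functions of level $(l,m'')$ with $m''\le m$, and we note that $t^{2\dl}|q|^{-3/4}\le1$.

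\smallskip
\textit{Step 3\/}: The remaining terms when $l\ge2$.

We have
\begin{equation}\label{3-5}
|h^u_{ij}\,p\,\p_{ij}u|\ls\ve_1t^{-1+\dl}|q|^{-7/4}|p|,
\end{equation}
which is acceptable for every $l\ge1$ by \eqref{3-1}. In $\cT$ we replace each derivative $\p_i$ that is contracted with $h^k$ or $\p h$ by $-\ho_i\p_t$, at the cost of terms containing $T$. Lemma~\ref{lem2-1} gives
\begin{equation}\label{3-6}
|\cT|\ls\ve_1\sum_{p''}\bigl(t^{-1}|\p p''|+t^{-1/2+\dl}|q|^{-15/8}|Tp''|\bigr),
\end{equation}
where $p''$ runs over the functions of level $(l,m)$. When $l=0$, only $p''=p$ occurs. The first summand is acceptable. If $l\ge2$, then
\[
\|Tp''\|\ls t^{-1}\|Zp''\|\ls t^{-1}\la_{l-1,m+1}\cE^{1/2},
\]
so the second summand is acceptable by \eqref{3-2}.

\smallskip
\textit{Step 4\/}: The case $l=1$.

Let $p=\p_kv$. The part of $\cT$ that comes from $h^{(2)}$ satisfies \eqref{3-6} with an extra factor $|u|+|\p u|$ in the second summand, so it is acceptable. The part that comes from $h^{(1)}$ is
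\[
\cN(\p_kv,u)+\cN(\p_ku,v)=u_{tt}\,\mathcal Q(\p)v+O(|T\p u||\p^2v|),
\]
where the last term is acceptable. The operator $\mathcal Q(\p)$ has its coefficients on the left, and its symbol is
\[
\mathcal Q(\xi)=\xi_k\,e(\ho,\ho,\xi)+\ho_k\,e(\xi,\xi,\ho).
\]
We have $\mathcal Q(\ho)=0$, and the differential of $\mathcal Q$ at $\ho$ is $\ho_k$ times that of the cubic $e(\xi,\xi,\xi)$. This is the cancellation that requires $l=1$. The cubic vanishes on the light cone, so its differential at $\ho$ is a multiple of that of $c(\xi,\xi)$. Hence $\mathcal Q$ is a multiple of $c(\xi,\xi)$ plus a quadratic form in $\xi_i+\om_i\xi_0$ $(i=1,2)$, with bounded coefficients. For $i,j\in\{1,2\}$,
\[
T_i\p_jv+\om_jT_i\p_tv=t^{-1}\bigl(T_iH_jv-q\om_jT_i\p_tv+O(|\p v|)\bigr).
\]
It follows that
\begin{multline*}
|\mathcal Q(\p)v|\ls|Pv|+|h(\ho,\ho)||\p^2v|+|h||T\p v|\\
+t^{-1}\bigl(|TZv|+|q||\p^2v|+|\p v|\bigr).
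\end{multline*}
We multiply this by $|u_{tt}|\ls\ve_1t^{-1/2+\dl}|q|^{-15/8}$. The term with $TZv$ has norm $\ls\ve_1t^{-3/2+\dl}\la_{0,m+1}\cG^{1/2}$, and is acceptable by \eqref{3-3}. The bounds of Steps 1--3, applied to $v$, involve only levels lower than $(1,m)$ and give $\|Pv\|\ls t^{-1/2+\dl-2\eta}\la\cE^{1/2}$. Thus $u_{tt}Pv$ is acceptable. The other terms are acceptable by Lemma~\ref{lem2-1}.

\smallskip
\textit{Step 5\/}: The case $l=0$.

For $|q|\ge t^\eta$, the powers of $|q|$ in \eqref{3-5} and \eqref{3-6} absorb $t^\dl$, and both terms are acceptable by \eqref{2-2}. Let $\|\cdot\|_*$ be the $L^2$ norm over $|q|\le t^\eta$. We claim that
\begin{equation}\label{3-7}
\|\p p\|_*\ls t^{-\eta}\la\,(\cE^{1/2}+t^{1/2}\cG^{1/2}).
\end{equation}
For $m\le n$ this follows from (H$_{n,\mu}$). For $m>n$, write $p=Zf$ with $f$ of level $(0,m-1)$. By \eqref{2-1}, $|\p p|\ls t|T\p f|+|q||\p^2f|+|\p f|$. Hence
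\[
\|\p p\|_*\ls t^\eta\la_{1,m-1}(t\cG^{1/2}+\cE^{1/2}),
\]
and the equality in \eqref{3-3} gives \eqref{3-7}. By \eqref{2-2}, the contribution of $|q|\le t^\eta$ that remains to be estimated is
\[
\ls\ve_1\bigl(t^{-1/2+\dl}\la\cG^{1/2}\|\p p\|_*+t^{-1+\dl}\|\p p\|_*^2\bigr)\ls\ve_1\la^2(t^{-1}\cE+\cG).
\]
This completes the proof.
\end{proof}

\section{The linearized equation near the cone}

Proposition~\ref{prop3} bounds derivatives with $n+1$ vector fields by about $t^{\mu+1/2}$. We now remove the factor $t^{1/2}$ near the cone.

\begin{proposition}\label{prop4}
Let $K-1\le n\le N-5$ and $\mu\ge1$. Then \textup{(H$_{n,\mu}$)} implies \textup{(H$_{n+1,\mu+C\eta}$)}.
\end{proposition}

Fix the time $\bar t\le t^*$ at which the estimate is to be proved, and put $R=\bar t^{\,\eta}$. We may assume that $R\ge t_0$, since for bounded $\bar t$ the claim follows from Proposition~\ref{prop3}. We work on
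\[
\underline t=R^{20}\le t\le\bar t,\qquad\Sigma_t=\{(q,\theta)\colon-R(\bar t/t)^\eta\le q\le-1\}.
\]
In this region $|q|\le R^2\le t/2$ and $R^{10}t^{-1/2}\le1$. In this section $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2(\Sigma_t,dq\,d\theta)$, and
\[
\Theta=\ve_1R^Ct^\mu,
\]
where $C$ depends only on $K$ and may increase from line to line. By \eqref{2-3},
\begin{equation}\label{4-1}
\begin{gathered}
|U|\ls\ve_1|q|^{1/8},\qquad|W|\ls\ve_1|q|^{-7/8},\\
|\p_q^iX^k\p_\theta^jU|\ls\ve_1R\qquad(i+j+k\le K).
\end{gathered}
\end{equation}

\subsection{Reduction to a model equation}
Proposition~\ref{prop3} and \eqref{2-2} give
\begin{equation}\label{4-2}
\|\p_q^iX^k\p_\theta^jU\|\ls t^{\frac12(j+k-n)_+}\Theta,\qquad i+j+k\le N .
\end{equation}
One factor $X$ costs nothing:
\begin{equation}\label{4-3}
\|\p_q^iX^k\p_\theta^jU\|\ls t^{\frac12(j+k-1-n)_+}\Theta,\qquad k\ge1,\quad i+j+k\le N-1 .
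\end{equation}
Indeed, \eqref{2-5} expresses $X\p_qU$ as a sum of products in which each factor has at most $s$ derivatives $X$, $\p_\theta$, where $t^{-s/2}$ is the prefactor. Apply $\p_q^iX^{k-1}\p_\theta^j$. Estimate the factor with the most derivatives by \eqref{4-2} and the others by \eqref{4-1}, and integrate in $q$. This proves \eqref{4-3}.

Set $V=\p_\theta^{n+1}U$. For $|\be|\le n+1$, the function $r^{1/2}\p Z^\be u$ is a combination of the $\p_q^iX^k\p_\theta^jU$ with $i+j+k\le n+2$. The coefficients are $O(R^C)$, and they carry a factor $t^{-1}$ if $j+k=n+2$. By \eqref{4-2} and \eqref{4-3}, Proposition~\ref{prop4} therefore reduces to the estimate
\begin{equation}\label{4-4}
\|V_q\|\ls\Theta\qquad\text{at $t=\bar t$}.
\end{equation}
From \eqref{4-2} we know that
\begin{equation}\label{4-5}
\|\p_q^iY^jV\|\ls t^{1/2}\Theta,\qquad i+j\le3 .
\end{equation}

Introduce the operators
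\[
D=X+\tfrac12aU^2\p_q-\kappa WY,\qquad\cA=aU+\kappa Y,\qquad\cP=D\p_q+\tfrac12Y^2 .
\]
Applying $\p_\theta^{n+1}$ to \eqref{2-5}, we obtain
\begin{equation}\label{4-6}
\cP V+W_q\,\cA V=F,\qquad\|F\|+\|YF\|\ls\Theta .
\end{equation}
To check the bound on $F$, note that the terms from the left side of \eqref{2-5} that are not displayed in \eqref{4-6} are of two kinds. Either every factor has at most $n$ angular derivatives, or every factor has at most $n+1$ and there is a prefactor $t^{-1/2}$. In $\p_\theta^{n+1}\cR$, the factor with the most derivatives is $O(t^{(j+\max(k,1))/2}\Theta)$ by \eqref{4-2} and \eqref{4-3}, with $j,k$ as in \eqref{2-6}. This is compensated by $t^{-s/2}$. A further derivative $Y$ does not change these bounds.

We record some properties of $D$. By \eqref{2-5} and \eqref{4-1}, $DW$ and its derivatives in $(q,\theta)$ of order at most two are $O(\ve_1R^6t^{-1/2})$ for order zero and $O(\ve_1R^Ct^{-1/2})$ in general. The commutators are
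\begin{equation}\label{4-7}
\begin{aligned}
[\p_q,D]&=aUW\p_q-\kappa W_qY,\\
[Y,D]&=\tfrac12Y+t^{-1/2}\bigl(\tfrac12(aU^2)_\theta\,\p_q-(\kappa W)_\theta\,Y\bigr).
\end{aligned}
\end{equation}
Consequently,
\begin{equation}\label{4-8}
DW_q=-aUWW_q+O(R^Ct^{-1/2}),
\end{equation}
and the error keeps this size after one derivative $\p_\theta$. Moreover,
\[
\p_q\bigl(XU+\tfrac12aU^2W\bigr)=aUW^2+O(\ve_1R^6t^{-1/2}).
\]
Integrating in $q$ and using \eqref{4-1}, we get
\begin{equation}\label{4-9}
|DU|+|D(aUW)|\ls\ve_1 .
\end{equation}

The inner boundary of $\Sigma_t$ moves with speed $Xq=\eta|q|$, which exceeds $\frac12aU^2$. Thus $D$ points out of the region there. The divergence of $D$ is $O(\ve_1)$, and so is $D|q|/|q|$. Let $\varpi=1$ or $\varpi=|q|^{-1/8}$. For $f$ vanishing for $q\ge-2$ we then have
\begin{equation}\label{4-10}
\begin{aligned}
\tfrac12X\|\varpi f\|^2&\le(\varpi f,\varpi Df)+C\ve_1\|\varpi f\|^2,\\
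\tfrac12X\|\varpi f_q\|^2&\le(\varpi f_q,\varpi\cP f)+C\ve_1\|\varpi f_q\|^2 .
\end{aligned}
\end{equation}
The second inequality follows from the first, because $\varpi$ is nondecreasing in $q$ and hence
\[
(\varpi f_q,\varpi Y^2f)=-\tfrac12\iint\varpi^2\,\p_q(Yf)^2\,dq\,d\theta\ge0 .
\]

\subsection{The auxiliary unknown}
Let $\phi$ solve
\begin{equation}\label{4-11}
D\phi=\cA V+aUW\phi,\qquad\phi|_{t=\underline t}=0 .
\end{equation}
Backward integral curves of $D$ stay in the region. So $\phi$ is well defined and smooth, and it vanishes for $q\ge-2$. We claim that
\begin{equation}\label{4-12}
\|\p_q^iY^j\phi\|\ls t^{1/2}\Theta,\qquad i+j\le2 .
\end{equation}
Put $\phi_{ij}=(R^{-2}\p_q)^iY^j\phi$. By \eqref{4-7} and \eqref{4-1},
\[
D\phi_{ij}=-\tfrac j2\phi_{ij}+(R^{-2}\p_q)^iY^j\cA V+\sum_{i'+j'\le2}O(\ve_1)\,\phi_{i'j'} .
\]
Now \eqref{4-12} follows from \eqref{4-10}, \eqref{4-5} and Gronwall's inequality.

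We write $f\equiv f'$ if $\|f-f'\|\ls\Theta$. By \eqref{4-5} and \eqref{4-12}, any of the derivatives of $V$ or $\phi$ listed there, multiplied by a coefficient $O(R^Ct^{-1/2})$, is $\equiv0$. In particular, $Y$ may be commuted with $a$, $\kappa$, $U$, $W$ and $W_q$ in the computations below.

\subsection{A system whose coefficients do not contain $W_q$}
Define
\[
p=V_q+W_q\phi,\qquad z=V+W\phi,\qquad\zeta=\cA p+\tfrac12Y^2\phi .
\]
Then $z_q=p+W\phi_q$. From \eqref{4-6}, \eqref{4-8} and \eqref{4-11} we obtain
\begin{equation}\label{4-13}
Dp\equiv-\tfrac12Y^2V,\qquad\cA Dp\equiv-\tfrac12\cA Y^2V .
\end{equation}
Differentiating \eqref{4-11} in $q$ and using \eqref{4-7}, we obtain
\begin{equation}\label{4-14}
\begin{aligned}
D\phi_q&=aWV+\cA V_q+aW^2\phi+aUW_q\phi+\kappa W_qY\phi\\
&\equiv aWz+\cA p .
\end{aligned}
\end{equation}
Hence $\cP\phi\equiv\zeta+aWz$. Moreover, by \eqref{4-13},
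\[
\cP z\equiv Dp+\tfrac12Y^2V+W\cP\phi\equiv W(\zeta+aWz).
\]

It remains to find an equation for $\zeta$. We have
\[
D\zeta=\cA Dp+[D,\cA]p+\tfrac12Y^2D\phi+\tfrac12[D,Y^2]\phi .
\]
By \eqref{4-7}, $[D,\cA]p\equiv a(DU)p-\frac12\kappa Yp$ and $[D,Y^2]\phi\equiv-Y^2\phi$. By \eqref{4-11}, $Y^2D\phi\equiv\cA Y^2V+aUWY^2\phi$. The terms $\cA Y^2V$ cancel because of \eqref{4-13}, and so
\[
D\zeta\equiv a(DU)p-\tfrac12\kappa Yp+\tfrac12(aUW-1)Y^2\phi .
\]
We substitute $\kappa Yp=\cA p-aUp$ and $\frac12Y^2\phi=\zeta-\cA p$. With $\gamma=\frac12-aUW$, the result is
\[
D\zeta\equiv a\bigl(DU+\tfrac12U\bigr)p+(aUW-1)\zeta+\gamma\cA p .
\]
By \eqref{4-14}, the last term is absorbed by passing to $\psi=\zeta-\gamma\phi_q$. We arrive at the closed system
\begin{equation}\label{4-15}
\left\{\enspace
\begin{aligned}
\cP\phi&\equiv\psi+\gamma\phi_q+aWz,\\
\cP z&\equiv W(\psi+\gamma\phi_q+aWz),\\
D\psi&\equiv(aUW-1)(\psi+\gamma\phi_q)+a\bigl(DU+\tfrac12U\bigr)(z_q-W\phi_q)\\
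&\qquad-(D\gamma)\phi_q-\gamma aWz .
\end{aligned}\right.
\end{equation}

\subsection{Proof of Proposition \ref{prop4}}
Let $\varpi=|q|^{-1/8}$ and
\[
I=\|z_q\|^2+\|\varpi\phi_q\|^2+\|\varpi\psi\|^2 .
\]
By \eqref{4-1}, the quantities $\varpi U$, $W/\varpi$ and $UW$ are $O(\ve_1)$. By Hardy's inequality, $\|\varpi Wz\|\ls\ve_1\||q|^{-1}z\|\ls\ve_1\|z_q\|$. Therefore \eqref{4-9}, \eqref{4-10} and \eqref{4-15} give
\begin{align*}
\tfrac12XI&\le\bigl(\varpi(\phi_q-\psi),\varpi(\psi+\tfrac12\phi_q)\bigr)+C\ve_1I+C\Theta I^{1/2}\\
&\le I+C\Theta I^{1/2}.
\end{align*}
At $t=\underline t$ we have $\phi=0$, $z=V$ and $\psi=\cA V_q$. Thus $I^{1/2}\ls\underline t^{1/2}\Theta\ls\Theta$ at that time, because $\underline t$ is a power of $R$. Since $\mu\ge1$, Gronwall's inequality yields $I^{1/2}\ls\Theta$ at $t=\bar t$; a possible factor $\ln\bar t$ is absorbed by $R$. Finally, $V_q=z_q-W\phi_q-W_q\phi$ and $\|\phi\|\ls R^C\|\varpi\phi_q\|$. This proves \eqref{4-4}, and with it the proposition. \qed

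\section{Proof of the Global Existence Theorem}

We improve the induction hypothesis \eqref{2-3} in four steps.

\smallskip
\textit{Step 1\/}: A polynomial bound.

By \eqref{2-3}, (H$_{K-1,1}$) holds. We apply Proposition~\ref{prop4} for $n=K-1,\dots,N-5$, and then Proposition~\ref{prop3}. If $\eta$ is small in terms of $K$, we obtain $\|\p Z^\be u\|_{L^2}\ls\ve_1t^2$ for $|\be|\le N-4$. By \eqref{2-2} and Sobolev's inequality,
\begin{equation}\label{5-1}
|Z^\be u|\ls\ve_1t^3,\qquad|\be|\le2K-16 .
\end{equation}
The exponent $3$ does not depend on $K$.

\smallskip
\textit{Step 2\/}: Interpolation.

With $\varkappa=10^{-4}$, we claim that
\begin{equation}\label{5-2}
|Z^\be u|\ls\ve_1t^{-1/2+\varkappa}|q|^{1/8},\qquad|\be|\le K+4 .
\end{equation}
For $t\le2t_0$ this is contained in \eqref{5-1}. At a later point with $r\ge t/4$, use the coordinates $(\ln t',\ln|q'|,\theta')$ on the set where $\frac9{10}t\le t'\le t$ and $\frac12|q|\le|q'|\le|q|$. At a point with $r\le t/4$, use the coordinates $(t',x')/t$ on the set where $\frac9{10}t\le t'\le t$ and $|x'|\le t/2$. In either case the set has a fixed shape, and the $C^k$ norm of $u$ in these coordinates is comparable to the supremum of $\sum_{|\be|\le k}|Z^\be u|$. Interpolation between \eqref{2-3} and \eqref{5-1} loses at most a factor $(t^{7/2})^{4/(K-16)}$. Since $\dl+14/(K-16)\le\varkappa$, the claim follows.

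\smallskip
\textit{Step 3\/}: Decay from the wave equation.

By \eqref{5-2}, \eqref{2-1} and the null condition on $e_{ij}^k$,
\[
|\square Z^\be u|\ls\ve_1^2t^{-3/2+3\varkappa}|q|^{-1},\qquad|\be|\le K+2 .
\]
Let $m=\frac12-2\varkappa$, and set $\Psi=(t^2-r^2)^\varkappa t^{-m}$ in the cone $r<t$ and $\Psi=0$ elsewhere. The distribution $\square\Psi$ is the locally integrable function given in the cone by
\[
12\varkappa^2(t^2-r^2)^{\varkappa-1}t^{-m}+m(m+1)(t^2-r^2)^\varkappa t^{-m-2}.
\]
It is nonnegative, and it is $\gtrsim t^{-3/2+3\varkappa}|q|^{-1}$ for $|q|\ge1$. The forward fundamental solution of $\square$ is nonnegative in two dimensions. Hence the Duhamel part of $Z^\be u$ is $O(\ve_1^2\Psi)$, while the free part is $O(\ve t^{-1/2})$. As $\ve_1^2\le\ve$, we conclude that
\begin{equation}\label{5-3}
|Z^\be u|\ls\ve t^{-1/2+4\varkappa},\qquad|\be|\le K+2 .
\end{equation}
Together with \eqref{2-1}, this gives the pointwise estimates of Theorem~\ref{thm2} for $|q|\ge t^{1/8}$, and also for bounded $t$.

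\smallskip
\textit{Step 4\/}: Decay for $|q|\le t^{1/8}$.

This is the only step that uses the sign of $a$. Let $\chi$ be smooth, with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For $t$ larger than a fixed constant, set
\[
\tilde U=\chi(|q|t^{-1/8})U,\qquad\tilde W=\p_q\tilde U,\qquad y=\ln|q| .
\]
Let $\cZ$ stand for the commuting fields $\p_y$, $X$, $\p_\theta$. For fixed $(t,\theta)$ we use the norm $[f]=\int e^{7y/8}|f|\,dy$. If $f$ has compact support in $y>0$, then
\begin{equation}\label{5-4}
e^{7y/8}|f|\le[\p_yf],\qquad[f]\le2[\p_yf],\qquad\int_0^ye^{y'}|f|\,dy'\le e^{y/8}[f].
\end{equation}
By Lemma~\ref{lem2-2} and \eqref{5-3},
\begin{equation}\label{5-5}
\begin{gathered}
X\tilde W-\Lambda\p_y\tilde W=f,\qquad\Lambda=\tfrac12a\,e^{-y}\tilde U^2\ge0,\\
[\cZ^\al f]\ls\ve t^{-1/100}\qquad(|\al|\le K).
\end{gathered}
\end{equation}
Indeed, for $|q|\le t^{1/8}$ we have $|\cZ^\al f|\ls\ve t^{-1/2+16\varkappa}$. For $t^{1/8}\le|q|\le2t^{1/8}$ we estimate the two terms on the left separately and get $|\cZ^\al f|\ls\ve t^{12\varkappa}|q|^{-1}$.

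Differentiating \eqref{5-5} in $y$ gives $X\tilde W_y-\p_y(\Lambda\tilde W_y)=f_y$. Therefore
\[
X[\tilde W_y]\le-\tfrac78[\Lambda\tilde W_y]+[f_y]\le C\ve t^{-1/100}.
\]
So $[\tilde W_y]\ls\ve$ uniformly in $t$. Since $\p_y\tilde U=-e^y\tilde W$, it follows from \eqref{5-4} that
\begin{equation}\label{5-6}
|\tilde W|\ls\ve|q|^{-7/8},\qquad[\tilde W]\ls\ve,\qquad|\Lambda|+|\p_y\Lambda|\ls\ve^2,
\end{equation}
and that
\begin{equation}\label{5-7}
\begin{aligned}
|\cZ^\al\tilde U|&\ls|q|^{1/8}\sum_{\al'\le\al}[\cZ^{\al'}\tilde W],\\
|\cZ^\al\Lambda|&\ls\sum_{\al'+\al''\le\al}[\cZ^{\al'}\tilde W][\cZ^{\al''}\tilde W].
\end{aligned}
\end{equation}

We now show by induction that $[\cZ^\al\tilde W]\ls\ve t^{C\ve^2}$ for $|\al|\le K$. Order the multi-indices first by length, and then by the number of derivatives other than $\p_y$. From \eqref{5-5} and \eqref{5-6},
\[
X[\cZ^\al\tilde W]\ls\ve^2[\cZ^\al\tilde W]+\sum_{0\ne\al'\le\al}\sup_y|\cZ^{\al'}\Lambda|\;[\p_y\cZ^{\al-\al'}\tilde W]+\ve t^{-1/100}.
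\]
The quantity $[\cZ^\al\tilde W]$ enters the sum in only two ways. If $\cZ^{\al'}=\p_y$, its coefficient is $O(\ve^2)$ by \eqref{5-6}. If $\al'=\al$, it enters through \eqref{5-7} with coefficient $[\tilde W][\tilde W_y]=O(\ve^2)$. Every other term is a product of three norms that have already been estimated, and so is $O(\ve^3t^{C\ve^2})$. Gronwall's inequality completes the induction.

For $|q|\le t^{1/8}$ we have $\tilde U=U$. So \eqref{5-7} gives $|Z^\be u|\ls\ve t^{-1/2+C\ve^2}|q|^{1/8}$ for $|\be|\le K$. Also, \eqref{5-6}, \eqref{2-7} and \eqref{5-3} give $|\p u|\ls\ve t^{-1/2}|q|^{-7/8}$.

\smallskip
We have proved the pointwise estimates of Theorem~\ref{thm2} on $[t_0,t^*]$, with constants independent of $t^*$. For small $\ve$ they imply \eqref{2-3} with $\ve_1/2$ in place of $\ve_1$. Since \eqref{2-3} holds near $t=t_0$, the local existence theorem \cite[Section~6.4]{H} and continuous induction show that the solution is global. The $L^2$ bound follows from the pointwise bound and \eqref{2-1}. \qed

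\section{Proof of the Main Theorem}

Theorem~\ref{thm2} shows that (i) implies (ii). For the converse we return to the original time variable, and assume that (W) fails in some direction $\om$. Let $\Gamma_k$ be the part of degree $k$ in the Taylor expansion of $\Gamma(\om;\cdot,\cdot)$. Put $k=1$ if $\Gamma_1\not\equiv0$, and $k=2$ otherwise. Then one of the following cases occurs.

\smallskip
\textit{Case A.} $\Gamma_k$ depends on $W$.

\textit{Case B.} $\Gamma_k=\gamma U^k$, where $\gamma\ne0$ if $k=1$, and $\gamma>0$ if $k=2$.

\smallskip
\textit{Choice of the data.} Let $F\in C_0^\infty(\mathbb R)$ vanish for $q\ge0$; it will be specified below. Let $f\in C_0^\infty(\mathbb R)$ agree for $\sigma\ge-3$ with
\[
-2\sqrt2\int_\sigma^\infty F'(\sigma')(\sigma'-\sigma)^{-1/2}d\sigma' .
\]
Take $\vp_0=0$ and $\vp_1=f(x\cdot\om)f_1(x\cdot\om^\perp)$, where $f_1\in C_0^\infty(\mathbb R)$ has integral $1$. The radiation field of these data in the direction $\om$ is
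\[
\frac1{2\pi\sqrt2}\int_q^\infty f(\sigma)(\sigma-q)^{-1/2}d\sigma,
\]
which equals $F(q)$ for $q\ge-3$. Let $u_0$ be the free wave with these data. By \cite[Theorem~6.2.1]{H}, on the ray $x=r\om$ we have $\p_r(r^{1/2}u_0)\to F'(q)$ as $t\to\infty$, uniformly for $-2\le q\le0$. By finite propagation speed, the solution $u$ of \eqref{1-1} vanishes on this ray for $q\ge0$.

\smallskip
\textit{Characteristics.} Suppose that (ii) holds for these data. We work on the ray, in the region $-t^{1/10}\le q\le0$, $t\ge t_1$, with $t_1$ large. The Klainerman--Sobolev inequality \cite[Section~6.5]{H} and \eqref{1-2} give
\begin{equation}\label{6-1}
|W|\ls\ve t^{1/100}(1+|q|)^{-1/2},\qquad|Z^\be u|\ls\ve t^{-1/2+3/50}\quad(|\be|\le2).
\end{equation}
By \eqref{2-7}, which uses no null condition, the equation becomes
\[
2XW=t\,\Gamma(\om;t^{-1/2}U,t^{-1/2}W)\,W_q+O(\ve t^{-1/4}).
\]
Consider the curves $dq/dt=-\frac12\Gamma(\om;t^{-1/2}U,t^{-1/2}W)$ that start at points $q_0\in[-2,0]$ at $t=t_1$. Distinct curves never meet, and $q=0$ is one of them. Along each curve, $dW/dt=O(\ve t^{-5/4})$.

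Set $\hat U=U/\ve$ and $\hat W=W/\ve$, and define the slow time $s$ by $ds=\frac12(\ve t^{-1/2})^kdt$, with $s=0$ at $t=t_1$. Let $\vartheta>0$ be given. If we choose first $t_1$ large and then $\ve$ small, then as long as a curve stays in the region,
\begin{equation}\label{6-2}
\Bigl|\frac{dq}{ds}+\Gamma_k(\hat U,\hat W)\Bigr|\le\vartheta,\qquad|\hat W-F'(q_0)|\le\vartheta .
\end{equation}
Also $\hat U=-\int_q^0\hat W\,dq$.

\smallskip
\textit{Case A.} Choose $U_0$ and $W_\pm$ with $\Gamma_k(U_0,W_-)<\Gamma_k(U_0,W_+)$. For small $\ell>0$, choose $F$ with
\[
F(-1)=U_0,\qquad F'(-1)=W_+,\qquad F'(-1-\ell)=W_-,
\]
and with $\|F'\|_{L^\infty}+\|F''\|_{L^1}$ bounded independently of $\ell$. By \eqref{6-2}, there are $s_0,C>0$, independent of $\ell$ and $\vartheta\le1$, such that $|q(s,q_0)-q_0|\le Cs\le\frac12$ for $s\le s_0$ and $q_0\in[-\frac32,0]$. An integration by parts then gives
\[
\hat U(s,q(s,q_0))=-\int_{q_0}^0F'(q')\,\p_{q'}q(s,q')\,dq'+O(\vartheta)=F(q_0)+O(s+\vartheta).
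\]
If $s_0$, $\ell$ and $\vartheta$ are small, the distance between the curves starting at $-1-\ell$ and $-1$ therefore decreases on $[0,s_0]$ at a rate at least $c_0>0$, where $c_0$ does not depend on $\ell$. For $\ell<c_0s_0$ the two curves meet, which is a contradiction.

\smallskip
\textit{Case B.} If $k=1$, we may assume $\gamma>0$ after replacing $u$ by $-u$. Choose $F$ with $F'=-1$ on $[-1,-\frac1{20}]$ and $-1\le F'\le0$ on $[-\frac1{20},0]$. Let $q=-Q_1(s)$ and $q=-Q_2(s)$ be the curves starting at $-\frac1{20}$ and $-1$, and let $\hat U_1$ and $\hat U_2$ be the values of $\hat U$ on them. By \eqref{6-2},
\[
-\vartheta Q_1\le\hat U_1\le(1+\vartheta)Q_1,\qquad\hat U_2-\hat U_1\ge(1-\vartheta)(Q_2-Q_1).
\]
Let $\vartheta$ be small. If $k=1$, then $(Q_2-Q_1)'\ge\frac\gamma2(Q_2-Q_1)$, so $Q_2$ grows exponentially in $s=\ve(\sqrt t-\sqrt{t_1})$. If $k=2$, then as long as $Q_1\le Q_2/10$ we have
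\[
Q_2'\ge\frac\gamma2Q_2^2,\qquad Q_1'\le\frac\gamma{50}Q_2^2 .
\]
Hence the inequality $Q_1\le Q_2/10$ persists, and $Q_2$ cannot remain finite.

In both cases the second curve reaches $q=-t^{1/10}$ at a finite time $t\ge t_1$. There $|\hat W|\ge\frac12$ by \eqref{6-2}, whereas $|\hat W|\ls t^{-1/25}$ by \eqref{6-1}. For large $t_1$ this is a contradiction.

Thus (ii) implies (i), and Theorem~\ref{thm1} is proved. \qed

\end{document}
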